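\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Nb}{\mathcal N}
\newcommand{\bM}{\partial_M}
\newcommand{\bk}{\partial_\kappa}

\title{Stationary measures, limit sets and stability of subgroups of finitely generated groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cordes and Durham characterized stable subgroups by two conditions: the limit set in the Morse boundary is nonempty and compact, and the action on its weak hull is cocompact.

We show that compactness can be replaced by the existence of a stationary measure on the Morse boundary. For random walks with a finite moment, a stationary measure on the $\kappa$-Morse boundary with $\kappa=o(\log)$ is enough, and $\kappa=\log$ is not. We also show that the two conditions can be replaced by a single one, cocompactness on pairs of limit points.

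In particular, the Morse boundary of a nonhyperbolic finitely generated group never carries a stationary measure.
\end{abstract}

\maketitle

\section{Introduction}

A convex cocompact Kleinian group can be recognized from the inside, by the quasiconvexity of its orbits, or from infinity, by its action on its limit set. For subgroups of a finitely generated group $G$, the first point of view leads to stability \cite{DT}. The second leads to the theorem of Cordes and Durham \cite{CD}: an infinite subgroup $H<G$ is stable if and only if its limit set $\Lambda(H)$ in the Morse boundary $\bM G$ is nonempty and compact and $H$ acts cocompactly on the weak hull of $\Lambda(H)$. Garcia \cite{Gar} proved that the last condition can be traded for the requirement that every limit point be conical, or that every limit point be horospherical. For hyperbolic $G$, these results go back to Swenson \cite{Swe}.

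Each of these characterizations assumes that $\Lambda(H)$ is compact. This is a strong assumption, since compact subsets of $\bM G$ are uniformly Morse. In this article we determine how far it can be relaxed, using stationary measures and the $\kappa$-Morse boundaries $\bk G$ of Qing, Rafi and Tiozzo \cite{QRT}. Our main theorem is the following.

\begin{theorem}\label{thm:main}
Let $H$ be an infinite subgroup of a finitely generated group $G$, and let $\mu$ be any generating probability measure on $H$. The following are equivalent:
\begin{enumerate}
\item $H$ is stable in $G$;
\item $\Lambda(H)$ is nonempty, and $H$ acts cocompactly on its set of distinct pairs;
\item some $\mu$-stationary measure on $\bM G$ gives positive mass to the uniformly conical points of $H$.
\end{enumerate}
If $\mu$ has a finite moment and $\kappa(t)=o(\log t)$, they are also equivalent to:
\begin{enumerate}\setcounter{enumi}{3}
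\item the weak hull is nonempty, $H$ acts cocompactly on it, and $\bk G$ carries a $\mu$-stationary measure.
\end{enumerate}
The last equivalence fails for $\kappa(t)=\log(t+e)$.
\end{theorem}

A nonempty compact $H$-space always carries a stationary measure, so (3) and (4) weaken the conditions of \cite{CD}. In (3), both of those conditions are reduced to statements about individual points in a set of positive measure, with no uniformity. In (4), the measure need not live on Morse directions at all.

The example to keep in mind is the free subgroup $F=\langle a,c\rangle$ of $\Z^2*\Z=\langle a,b\mid [a,b]\rangle*\langle c\rangle$. It acts cocompactly on its weak hull, but it is not stable, because $\langle a\rangle$ lies in a flat. Thus compactness cannot simply be deleted. By time $t$, a random ray in $F$ has made excursions of length about $\log t$ into flats. Theorem \ref{thm:main} says that, in any finitely generated group, a failure of stability for an undistorted subgroup is visible at this scale.

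\subsection*{Stability and Morse boundaries}

Throughout, $X$ is a proper geodesic space with basepoint $o$, we write $|x|=d(o,x)$, and $H$ is a countable group acting on $X$ by isometries. For $H<G$ we take $X$ to be a Cayley graph of $G$.

A geodesic is \emph{$N$-Morse} if every $(K,C)$-quasigeodesic with endpoints on it lies in its $N(K,C)$-neighborhood. A family of geodesics is \emph{uniformly Morse} if one function $N$ works for all its members.

\begin{definition}[Stability]
The action is \emph{undistorted} if $H$ is finitely generated and $h\mapsto ho$ is a quasiisometric embedding. It is \emph{stable} if, in addition, the geodesics with endpoints in $Ho$ are uniformly Morse.
\end{definition}

The \emph{limit set} $\Lambda(H)\subset\bM X$ consists of the classes of rays which are limits of uniformly Morse sequences of geodesics $[o,h_no]$. The \emph{weak hull} is the union of the biinfinite geodesics with distinct endpoints in $\Lambda(H)$. Cocompactness on the hull means that it lies in a bounded neighborhood of $Ho$. A point of $\bM X$ is \emph{uniformly conical} if a ray representing it lies in a bounded neighborhood of $Ho$, where the bound may depend on the point.

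The letter $\kappa$ always denotes a continuous, concave, nondecreasing function $[0,\infty)\to[1,\infty)$ with $\kappa(t)=o(t)$. The boundary $\bk X$ is obtained by allowing the Morse neighborhood of a ray to widen at the rate $\kappa$; see Subsection \ref{sub:boundaries}.

\subsection*{Stationarity in place of compactness}

A probability measure $\mu$ on $H$ is \emph{generating} if its support generates $H$ as a semigroup. It has a \emph{finite moment} if $\sum_g\mu(g)|go|^p<\infty$ for some $p>0$. A \emph{$\mu$-stationary measure} is a Borel probability measure $\nu$ with $\nu=\sum_g\mu(g)\,g_*\nu$. The exact growth condition on $\kappa$ turns out to be the following.

\begin{definition}[Sublogarithmic functions]
We call $\kappa$ \emph{sublogarithmic} if there is no sequence $t_k\to\infty$ such that
\[
\liminf_{k\to\infty}\frac{\kappa(t_k^{\,\varepsilon})}{\log t_k}>0\qquad\text{for every }\varepsilon>0 .
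\]
\end{definition}

Every $\kappa=o(\log)$ is sublogarithmic, and $\log(t+e)$ is not. Call an action \emph{uniformly proper} if $\sup_{x\in X}\#\{h: d(x,hx)\le r\}<\infty$ for every $r$. This holds for $H<G$, so the equivalences in Theorem \ref{thm:main} follow from a statement about actions.

\begin{theorem}\label{thm:action}
Let $H$ be an infinite group acting properly on $X$, and let $\mu$ be generating. The following are equivalent:
\begin{enumerate}
\item the action is stable;
\item some $\mu$-stationary measure on $\bM X$ gives positive mass to the uniformly conical points;
\item the action is undistorted, and $\bM X$ or $\partial_1X$ carries a $\mu$-stationary measure;
\item the action is undistorted, and for some $\kappa$ there is a nonempty compact $H$-invariant subset of $\bk X$.
\end{enumerate}
If $\mu$ has a finite moment and $\kappa$ is sublogarithmic, they are equivalent to:
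\begin{enumerate}\setcounter{enumi}{4}
\item the action is undistorted, and $\bk X$ carries a $\mu$-stationary measure.
\end{enumerate}
If the action is uniformly proper, they are equivalent to:
\begin{enumerate}\setcounter{enumi}{5}
\item $\Lambda(H)$ is nonempty, and $H$ acts cocompactly on its set of distinct pairs.
\end{enumerate}
In (3)--(5), ``undistorted'' may be replaced by ``cocompact on a nonempty weak hull''.
\end{theorem}

The ranges of $\kappa$ are best possible. With a finite moment, exactly the sublogarithmic functions detect stability. With no moment condition, exactly the bounded ones do.

\begin{theorem}\label{thm:sharp}
Let $F=\langle a,c\rangle$ be free of rank two.
\begin{enumerate}
\item If $\kappa$ is not sublogarithmic, then $F$ has a proper action on a locally finite graph $X$ which is undistorted, cocompact on a nonempty weak hull, and not stable, such that $\bk X$ carries a stationary measure for the simple random walk on $F$. If $\kappa(t)\ge\log(t+e)$, one can take $X$ to be the Cayley graph of $\Z^2*\Z$.
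\item If $\kappa$ is unbounded, then $\bk(\Z^2*\Z)$ carries a $\mu$-stationary measure for some generating measure $\mu$ on $F$.
\end{enumerate}
\end{theorem}

We can also say what each of the two conditions of \cite{CD} detects by itself.

\begin{theorem}\label{thm:compact}
Suppose $Ho$ is unbounded and $\mu$ is generating. The following are equivalent:
\begin{enumerate}
\item $\bM X$ or $\partial_1X$ carries a $\mu$-stationary measure;
\item the geodesics with endpoints in $Ho$ are uniformly Morse;
\item $\Lambda(H)$ is nonempty and compact.
\end{enumerate}
\end{theorem}

The orbit $Ho$ is \emph{Morse}, or strongly quasiconvex \cite{Tra}, if for all $K,C$ the $(K,C)$-quasigeodesics with endpoints in $Ho$ lie in a uniform neighborhood of $Ho$. The \emph{$q$-hull} is defined like the weak hull, with quasigeodesics of quality $q$ in place of geodesics; see Subsection \ref{sub:hull}.

\begin{theorem}\label{thm:morse}
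Suppose $\Lambda(H)$ has at least two points. Then $Ho$ is Morse if and only if $H$ acts cocompactly on the $q$-hull for every $q$.
\end{theorem}

\begin{remark}[On the hypotheses of Theorem \ref{thm:action}]
Undistortedness is needed in (3)--(5): an infinite normal subgroup of infinite index in a hyperbolic group has compact limit set and is not stable. Uniform properness is needed in (6), as $\mathrm{PSL}_2(\Z)$ acting on $\mathbb H^2$ shows. We prove (6) only for the direct limit topology. Also, when $\kappa$ oscillates around the logarithm, the graph in Theorem \ref{thm:sharp}(1) is not a Cayley graph.
\end{remark}

\begin{remark}[One-point limit sets]
Condition (6) is vacuously true if $\Lambda(H)$ is a single point. So the limit set of a subgroup of a finitely generated group is never a single point. This settles, for subgroups, a question raised in \cite[Section 3]{CD}.
\end{remark}

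\subsection*{Consequences and earlier work}

A group is stable in itself exactly when it is hyperbolic. Taking $H=G$ gives the following.

\begin{corollary}\label{cor:group}
Let $G$ be a nonhyperbolic finitely generated group, and let $\mu$ be a generating measure on $G$.
\begin{enumerate}
\item Neither $\bM G$ nor $\partial_1G$ carries a $\mu$-stationary measure.
\item If $\mu$ has a finite moment and $\kappa=o(\log)$, then $\bk G$ carries no $\mu$-stationary measure.
\item No $\bk G$ contains a nonempty compact $G$-invariant set.
\end{enumerate}
\end{corollary}

The closest earlier result is due to He, Spriano and Zbinden \cite{HSZ}. They prove (1), as a case of a theorem about more general boundaries, when $G$ has the Morse local-to-global property and acts geometrically on a space with a strongly contracting ray. Corollary \ref{cor:group} removes both hypotheses. An earlier vanishing theorem for harmonic measure is in \cite{CDG}. Part (3) extends the theorem of Cashen and Mackay \cite{CM} that $\partial_1G$ is nonempty and compact only for hyperbolic $G$.

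For nonelementary relatively hyperbolic groups and finitely supported generating measures, $\partial_{\log}G$ is a model of the Poisson boundary \cite{QRT}. The logarithm there reflects the excursion estimates of Sisto and Taylor \cite{ST}. By (2), no nonhyperbolic group has such a model with $\kappa=o(\log)$. Finally, when $G$ is hyperbolic, the criterion by pairs follows from Gerasimov's theorem on expansive convergence actions \cite{Ger}. Our direct proof follows the usual pattern of locating and excluding a cusp.

\section{Background}

We write $\Nb_r$ for closed neighborhoods and $[x,y]$ for any geodesic from $x$ to $y$. Concavity gives $\kappa(s+t)\le\kappa(s)+\kappa(t)$, and $\kappa(\lambda t)\le\lambda\kappa(t)$ for $\lambda\ge1$. We use these inequalities without comment.

\subsection{Quasigeodesics}

For $q\in\N$, a \emph{$q$-path} is a $1$-Lipschitz map $\beta$ from a closed interval to $X$ with
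\[
|s-t|\le q\,d(\beta(s),\beta(t))+q\qquad\text{for all }s,t .
\]
Every $(K,C)$-quasigeodesic segment is uniformly Hausdorff close to a $q$-path with the same endpoints, where $q$ depends only on $K$ and $C$ \cite[III.H.1.11]{BH}. So all Morse properties can be tested on $q$-paths. The next two lemmas are standard; compare \cite{Cor,QRT}.

\begin{lemma}[Surgery]\label{lem:surgery}
Let $\beta$ be a $q$-path.
\begin{enumerate}
\item If $p$ is a nearest point of $\beta$ to $z$, then $[z,p]$ followed by either of the two parts of $\beta$ issuing from $p$ is a $3q$-path.
\item Suppose $\beta$ has domain $[a,b]$, and $d(x,\beta(a)),d(y,\beta(b))\le D$. Put $T=6qD+3q$. Suppose that $t\in[a,b]$, that $t-a\ge T$ or $x=\beta(a)$, and that $b-t\ge T$ or $y=\beta(b)$. Then $\beta(t)$ lies on a $9q$-path from $x$ to $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For $u\in[z,p]$ and $v\in\beta$ we have $d(u,p)\le d(u,v)$, and hence $d(p,v)\le2d(u,v)$. The parameters of $u$ and $v$ therefore differ by at most $(2q+1)d(u,v)+q$.

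(2) If $x\ne\beta(a)$, apply (1) with $z=x$. The nearest point is within $2D$ of $\beta(a)$, so its parameter is at most $a+2qD+q\le t$. We obtain a $3q$-path from $x$ which ends with $\beta|_{[t,b]}$. Repeat at the other end, with $3q$ in place of $q$.
\end{proof}

\begin{lemma}\label{lem:reverse}
Let $\sigma$ be a geodesic, and let $\beta\subset\Nb_r(\sigma)$ be a $q$-path with endpoints $x,y\in\sigma$. Let $\sigma'$ be the part of $\sigma$ between $x$ and $y$. Then $\sigma'\subset\Nb_{2r}(\beta)$ and $\beta\subset\Nb_{2qr+q}(\sigma')$.
\end{lemma}

\begin{proof}
A point $u\in\sigma'$ cuts $\sigma$ into two closed pieces. By connectedness, some point of $\beta$ is within $r$ of both, and hence within $2r$ of $u$. Now suppose $\beta(t)$ is within $r$ of a point of $\sigma$ beyond $y$. The same argument shows that $\beta$ passes within $2r$ of $y$ by time $t$. So $\beta$ ends by time $t+2qr+q$, and $d(\beta(t),y)\le2qr+q$. Points beyond $x$ are treated symmetrically.
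\end{proof}

\subsection{Morse and sublinearly Morse boundaries}\label{sub:boundaries}

The Morse boundary $\bM X$ is the set of Morse geodesic rays up to finite Hausdorff distance. It has the direct limit topology of the compact strata formed by the classes of $N$-Morse rays from $o$ \cite{Cor}. We use the following facts.

\begin{itemize}
\item[(M1)] Subsegments and locally uniform limits of uniformly Morse geodesics are uniformly Morse. The map from $N$-Morse rays based at $o$ to $\bM X$ is continuous \cite{Cor}.
\item[(M2)] Every compact subset of $\bM X$ lies in a stratum \cite[Lemma 4.1]{CD}.
\item[(M3)] Distinct points of $X\cup\bM X$ are joined by a geodesic. If two sides of a geodesic triangle with vertices in $X\cup\bM X$ are $N$-Morse, then the third is $N'$-Morse and the triangle is $\delta$-slim, where $N'$ and $\delta$ depend only on $N$ \cite[Section 2]{CCM}.
\end{itemize}

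\begin{definition}[$\kappa$-Morse rays]
A geodesic ray $\gamma$ is \emph{$\kappa$-Morse with gauge} $m\colon\N\to[0,\infty)$ if
\[
d(z,\gamma)\le m(q)\,\kappa\bigl(d(\gamma(0),z)\bigr)
\]
whenever $z$ lies on a $q$-path with endpoints on $\gamma$. Two geodesic rays are \emph{equivalent} if $d(\gamma(t),\gamma'(t))=o(t)$. The set of classes of $\kappa$-Morse rays is $\bk X$.
\end{definition}

This is the weak form of the definition in \cite{QRT}; the two forms agree for rays by \cite[Section 3]{QRT}. We also use the following facts.

\begin{itemize}
\item[(K1)] The space $\bk X$ is metrizable, and isometries act on it by homeomorphisms. Each point is represented by a geodesic ray from $o$, and every geodesic ray equivalent to a $\kappa$-Morse ray is $\kappa$-Morse \cite{QRT}.
\item[(K2)] Let $\gamma$ be a $\kappa$-Morse ray from $o$. There is a function $m_\gamma$ such that the points of any continuous $(K,C)$-quasigeodesic with endpoints on $\gamma$ satisfy $d(z,\gamma)\le m_\gamma(K,C)\kappa(|z|)$, and such that the following sets $U(\gamma,r)$ form a neighborhood basis at the class of $\gamma$. A class lies in $U(\gamma,r)$ if each continuous $(K,C)$-quasigeodesic ray from $o$ representing it, with $m_\gamma(K,C)\le r/(2\kappa(r))$, satisfies the same inequality until it first reaches distance $r$ from $o$ \cite{QRT}.
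\item[(K3)] The space $\partial_1X$ is the Morse boundary with the Cashen--Mackay topology \cite{He}. The natural maps $\bM X\to\partial_1X\to\bk X$ are continuous \cite{CM,QRT}.
\end{itemize}

In particular, a stationary measure on $\bM X$ gives one on every $\bk X$. Applying (K2) to geodesic rays gives one more fact.

\begin{itemize}
\item[(K4)] If $\xi_n\to\xi$ in $\bk X$, and geodesic rays from $o$ representing the $\xi_n$ converge locally uniformly, then their limit represents $\xi$.
\end{itemize}

\subsection{Width}

We need to measure how far a segment is from being Morse, with estimates that are linear in the defect.

\begin{definition}[Width]
Let $W_q(x,y)$ be the supremum of $d(z,\sigma)$ over all geodesics $\sigma$ from $x$ to $y$ and all points $z$ on $q$-paths from $x$ to $y$.
\end{definition}

The width is symmetric, invariant under isometries and nondecreasing in $q$, and $W_q(x,y)\le q\,d(x,y)+q$. The next lemma is a quantitative form of the Morse triangle lemma of \cite{Cor}.

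\begin{lemma}[Triangles]\label{lem:triangle}
Let $r=\max\{W_{3q}(z,x),W_{3q}(z,y)\}$. Every $q$-path from $x$ to $y$ lies in $\Nb_r([z,x]\cup[z,y])$, and $W_q(x,y)\le15qr+q$.
\end{lemma}

\begin{proof}
Let $\beta$ be a $q$-path and $\sigma$ a geodesic from $x$ to $y$. Let $p'\in\beta$ and $p\in\sigma$ be nearest points to $z$. Surgery on $\beta$ gives $3q$-paths $\beta_x,\beta_y$ from $z$ to $x,y$ which together cover $\beta$. This proves the first claim. Surgery on $\sigma$ similarly gives $\sigma_x,\sigma_y$. By Lemma \ref{lem:reverse}, $\beta_x$ and $\sigma_x$ are at Hausdorff distance at most $3r$, and so are $\beta_y$ and $\sigma_y$.

We claim that $d(z,p)-d(z,p')\le 6qr+q+3r$. We may assume that the left side exceeds $3r$. Then $p$ is not within $3r$ of $[z,p']$, so it is within $3r$ of two points of $\beta$, one on each side of $p'$. Their parameters differ by at most $6qr+q$. Hence $d(p,p')\le6qr+q+3r$, proving the claim.

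Any $v\in\beta$ is within $3r$ of some $u\in\sigma\cup[z,p]$. If $u\in[z,p]$, then $d(z,u)\ge d(z,p')-3r$, so $d(u,p)\le6qr+q+6r$. In either case $d(v,\sigma)\le6qr+q+9r\le15qr+q$.
\end{proof}

By induction, for all $q$ and $j$ there are $q'$ and $C$ such that any points $x_0,\dots,x_j$ satisfy
\begin{equation}\label{eq:polygon}
W_q(x_0,x_j)\le C\Bigl(1+\max_{1\le i\le j}W_{q'}(x_{i-1},x_i)\Bigr).
\end{equation}

\begin{lemma}[Width controls the Morse gauge]\label{lem:gauge}
Let $\sigma$ be a geodesic from $x$ to $y$. Every $q$-path with endpoints on $\sigma$ lies within $12q\,W_{9q}(x,y)+3q$ of $\sigma$.
\end{lemma}

\begin{proof}
First let $\beta$ be a $q$-path from $x$ to $u\in\sigma$, and put $r=W_{3q}(x,y)$. Let $p$ be a nearest point of $\beta$ to $y$. Following $\beta$ to $p$ and then $[p,y]$ gives a $3q$-path. It lies in $\Nb_r(\sigma)$, so it has a point $v$ within $2r$ of $u$. If $v$ lies on $\beta$ before $p$, then the part of $\beta$ after $p$ has parameter length at most $2qr+q$. If $v\in[p,y]$, then $d(v,p)\le d(v,u)\le2r$, and that part has parameter length at most $4qr+q$. Hence $\beta\subset\Nb_{4qr+q}(\sigma)$.

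In general, surgery with $z=x$ covers the given path by two $3q$-paths of this kind.
\end{proof}

Thus the geodesics with endpoints in $Ho$ are uniformly Morse if and only if $\sup_hW_q(o,ho)<\infty$ for every $q$.

\section{The action of $H$ on $\bk X$}

In this section we extract geometric information about the orbit from a stationary measure, and then from the weak hull.

\subsection{Rays with a common endpoint}

\begin{lemma}[Merging]\label{lem:merge}
Let $\gamma$ be a $\kappa$-Morse ray from $x$ with gauge $m$. Let $\beta\colon[0,\infty)\to X$ be a $q$-path with $d(\gamma(T),\beta)=o(T)$. Then
\[
d(\beta(t),\gamma)\le m(9q)\,\kappa\bigl(d(x,\beta(t))\bigr)\qquad\text{for all }t\ge2q\,d(x,\beta(0))+q .
\]
\end{lemma}

\begin{proof}
A nearest point $\beta(s)$ to $x$ has $s\le2q\,d(x,\beta(0))+q\le t$. Surgery gives a $3q$-path $\beta'$ from $x$ which ends with $\beta|_{[s,\infty)}$. The nearest points of $\beta'$ to $\gamma(T)$ tend to infinity with $T$. So for large $T$, a second surgery gives a $9q$-path from $x$ to $\gamma(T)$ containing $\beta(t)$.
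\end{proof}

\begin{proposition}\label{prop:common}
Let $\gamma$ and $\gamma'$ be equivalent $\kappa$-Morse rays from $x$ and $y$, both with gauge $m$. Then
\[
W_q(x,y)\le C\kappa(d(x,y)),
\]
where $C$ depends only on $q$, $m$ and $\kappa$. If $\kappa=1$, then every geodesic $[x,y]$ lies in a neighborhood of $\gamma\cup\gamma'$ whose radius depends only on $m$.
\end{proposition}

\begin{proof}
We write $\lesssim$ for inequalities up to a factor depending on $q$, $m$ and $\kappa$.

A $q$-path from $x$ to $\gamma(t)$ stays within $qt+q$ of $x$, and hence within $r=m(q)\kappa(qt+q)$ of $\gamma$. By Lemma \ref{lem:reverse}, it lies within $2qr+q$ of $\gamma([0,t])$, which in turn lies within $2r$ of any geodesic $[x,\gamma(t)]$. So $W_q(x,\gamma(t))\lesssim\kappa(t)$, and likewise for $\gamma'$.

Put $\ell=d(x,y)$ and $v=\gamma'(2\ell+1)$. Lemma \ref{lem:merge} gives $u\in\gamma$ with $d(u,v)\le m(9)\kappa(3\ell+1)$. In particular $d(x,u)\lesssim\ell+1$. For every $q$, each of $W_q(x,u)$, $W_q(u,v)$ and $W_q(v,y)$ is therefore $\lesssim\kappa(\ell)$. Now apply \eqref{eq:polygon}.

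If $\kappa=1$, all these widths and $d(u,v)$ are bounded. By Lemma \ref{lem:triangle}, $[x,y]$ is uniformly close to $[v,x]\cup[v,y]$, and $[v,x]$ is uniformly close to $[u,x]\cup[u,v]$. We may take $[u,x]\subset\gamma$ and $[v,y]\subset\gamma'$.
\end{proof}

\subsection{Stationary measures}

Let $\mathcal R$ be the compact metrizable space of geodesic rays from $o$.

\begin{lemma}[Most rays share a gauge]\label{lem:tight}
There is a Borel map $\bk X\to\mathcal R$, $\xi\mapsto\gamma_\xi$, such that $\gamma_\xi$ represents $\xi$. For every Borel probability measure $\nu$ on $\bk X$, there are a gauge $m$ and a Borel set $A$ with $\nu(A)\ge19/20$ such that $\gamma_\xi$ has gauge $m$ for all $\xi\in A$.
\end{lemma}

\begin{proof}
By (K1) and (K4), the rays representing a given $\xi$ form a nonempty closed subset of $\mathcal R$. Also, for closed $\mathcal C\subset\mathcal R$, the set of points represented by a ray in $\mathcal C$ is closed. Open subsets of $\mathcal R$ are countable unions of closed sets, so the Kuratowski--Ryll-Nardzewski selection theorem \cite[Theorem 12.13]{Kec} gives the map.

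Let $M_q(\gamma)$ be the supremum of $d(z,\gamma)/\kappa(|z|)$ over points $z$ on $q$-paths with endpoints on $\gamma$. Fix $n$ and $c$. By the Arzel\`a--Ascoli theorem, the rays $\gamma$ for which some $q$-path with endpoints on $\gamma([0,n])$ has a point with $d(z,\gamma)\ge c\kappa(|z|)$ form a closed set. Hence $M_q$ is Borel. Each $M_q(\gamma_\xi)$ is finite, so we can choose $m(q)$ with $\nu\{\xi:M_q(\gamma_\xi)>m(q)\}\le2^{-q}/20$. Let $A$ be the complement of the union of these sets.
\end{proof}

The following proposition is the heart of the article. Its proof combines the martingale attached to a stationary measure, which goes back to Furstenberg, with the fact that a random walk eventually spells every element.

\begin{proposition}\label{prop:sample}
Let $\mu$ be generating, and let $\nu$ be a $\mu$-stationary measure on $\bk X$.
\begin{enumerate}
\item For each $q$ there is $C_q$ such that $W_q(o,ho)\le C_q\,\kappa(nkR)$ whenever $h\in H$, $n,k\in\N$ and $R\ge1$ satisfy
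\begin{equation}\label{eq:sample}
n\,\mu^{*k}(h)\ge2\qquad\text{and}\qquad nk\,\mu\{g:|go|>R\}\le\tfrac12 .
\end{equation}
\item If $\kappa=1$ and $\nu$ gives positive mass to the uniformly conical points, then $Ho$ is quasiconvex.
\end{enumerate}
\end{proposition}

Since $\mu$ is generating, every $h$ satisfies \eqref{eq:sample} for some $n$, $k$ and $R$.

\begin{proof}
(1) Take $A$ and $m$ from Lemma \ref{lem:tight}; we only use that $\nu(A)\ge9/10$. Let
\[
S=\{w\in H: A\cap wA\ne\emptyset\}.
\]
If $\xi\in A\cap wA$, then $\gamma_\xi$ and $w\gamma_{w^{-1}\xi}$ are equivalent rays from $o$ and $wo$, both with gauge $m$. Proposition \ref{prop:common} gives constants $C'_q$ with
\begin{equation}\label{eq:S}
W_q(o,wo)\le C'_q\,\kappa(|wo|)\qquad\text{for all }w\in S .
\end{equation}

Let $w_i=g_1\cdots g_i$, where the $g_i$ are independent with law $\mu$. By stationarity, $Y_i=1-\nu(w_i^{-1}A)$ is a nonnegative martingale, and $Y_0\le1/10$. If $w_i\notin S$, then $w_i^{-1}A$ is disjoint from $A$, so $Y_i\ge9/10$. By Doob's maximal inequality, the probability that the walk ever leaves $S$ is at most $1/9$.

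Now assume \eqref{eq:sample}, and divide the first $nk$ steps into $n$ blocks of length $k$. The probability that no block has product $h$ is at most $(1-\mu^{*k}(h))^n\le e^{-2}$. The probability that one of these steps has $|g_io|>R$ is at most $1/2$. Since $1/9+e^{-2}+1/2<1$, some sample path avoids all three events. It provides $w$ with
\[
w,\,wh\in S\qquad\text{and}\qquad |wo|,\,|who|\le nkR .
\]
As $W_q(o,ho)=W_q(wo,who)$, the claim follows from \eqref{eq:S} and Lemma \ref{lem:triangle} with $z=o$.

(2) The uniformly conical points form an invariant set. It is Borel, because $\sup_td(\gamma(t),Ho)$ is lower semicontinuous on $\mathcal R$. The normalized restriction of $\nu$ to this set is again stationary, so we may assume that the set has full measure. Then we can shrink $A$, keeping $\nu(A)\ge9/10$, so that all $\gamma_\xi$ with $\xi\in A$ lie in a single neighborhood $\Nb_D(Ho)$.

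By Proposition \ref{prop:common}, the geodesics $[o,wo]$ with $w\in S$ lie in a uniform neighborhood of $Ho$. Given $h$, choose $w$ as in (1). By \eqref{eq:S} and Lemma \ref{lem:triangle}, every geodesic $[wo,who]$ lies in a uniform neighborhood of $Ho$. Translate by $w^{-1}$.
\end{proof}

\subsection{The weak hull}\label{sub:hull}

We use the usual \v Svarc--Milnor argument in the following form. Suppose the action is proper and that, for some $C$, each $ho$ is joined to $o$ by a path in $\Nb_C(Ho)$ of length at most $C(|ho|+1)$. Then the action is undistorted. In particular, this applies to proper actions with quasiconvex orbits.

\begin{proposition}\label{prop:undistorted}
A proper action which is cocompact on a nonempty weak hull is undistorted.
\end{proposition}

\begin{proof}
Fix rays $\gamma_1,\gamma_2$ from $o$ representing distinct points of $\Lambda(H)$, and a common gauge $m$ for them with $\kappa=1$. Each is at finite Hausdorff distance from half of a hull geodesic, so both lie in a bounded neighborhood of $Ho$.

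Given $h$, put $\gamma=\gamma_1$, and choose $\gamma'\in\{h\gamma_1,h\gamma_2\}$ not equivalent to $\gamma$. Let $\lambda$ be a geodesic joining their endpoints, and let $p$ be a nearest point of $\lambda$ to $o$. Surgery gives $3$-paths $\beta$ and $\beta'$ from $o$, consisting of $[o,p]$ followed by the halves of $\lambda$ asymptotic to $\gamma$ and $\gamma'$.

By Lemma \ref{lem:merge}, $\beta$ lies within $m(27)+3$ of $\gamma$. Since $\beta'\subset\beta\cup\lambda$, it follows that $\beta'$ lies in a neighborhood of $Ho$ of radius independent of $h$. By the same lemma, $\beta'(6|ho|+3)$ is within $m(27)$ of $\gamma'$. Follow $\beta'$ to this point, cross to $\gamma'$, and follow $\gamma'$ back to $ho$. This path has the required length and stays in a uniform neighborhood of $Ho$.
\end{proof}

The \emph{$q$-hull} is the union of the $q$-paths $\R\to X$ whose two halves are at finite Hausdorff distance from rays representing distinct points of $\Lambda(H)$.

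\begin{proof}[Proof of Theorem \ref{thm:morse}]
Suppose $Ho$ is Morse. The rays defining $\Lambda(H)$ lie in a bounded neighborhood of $Ho$. So each path $\beta$ defining the $q$-hull lies in $\Nb_D(Ho)$ for some $D$ depending on $\beta$. Apply Lemma \ref{lem:surgery}(2) to long subpaths. It shows that each point of $\beta$ lies on a $9q$-path with endpoints in $Ho$, so its distance to $Ho$ is bounded independently of $\beta$.

Conversely, suppose that $H$ acts cocompactly on every $q$-hull. Let $z$ lie on a $q$-path from $o$ to $ho$, and take $m,\gamma,\gamma'$ as in the proof of Proposition \ref{prop:undistorted}. Fix $T>0$. By surgery, $z$ lies on a $3q$-path from $\gamma(T)$ to either $o$ or $ho$. In the second case, $z$ lies on a $9q$-path from $\gamma'(T)$ to either $ho$ or $\gamma(T)$. So either $z$ is within $\max\{m(3q),m(9q)\}$ of $\gamma\cup\gamma'$, and we are done, or for every $T$ it lies on a $9q$-path $\beta_T$ from $\gamma(T)$ to $\gamma'(T)$.

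In the latter case, a subsequence of the $\beta_T$ converges to a $9q$-path $\beta\colon\R\to X$ through $z$. The segment $[o,z]$, followed by the part of $\beta_T$ from $z$ to $\gamma(T)$, is a $q'$-path with endpoints on $\gamma$, where $q'$ does not depend on $T$. By Lemma \ref{lem:reverse}, the corresponding half of $\beta$ is at finite Hausdorff distance from $\gamma$. The same holds for the other half and $\gamma'$. Thus $z$ is in the $9q$-hull, and so it is uniformly close to $Ho$.
\end{proof}

\section{Boundary conditions and stability}

In this section we prove Theorems \ref{thm:compact} and \ref{thm:action}.

\subsection{Stationary measures give compact limit sets}

\begin{proof}[Proof of Theorem \ref{thm:compact}]
Assume (1). By (K3) and Proposition \ref{prop:sample}(1) with $\kappa=1$, we have $W_q(o,ho)\le C_q$ for all $h$ and $q$. Lemma \ref{lem:gauge} gives (2).

Assume (2). The rays which are limits of geodesics $[o,h_no]$ form a closed subset of $\mathcal R$, which is nonempty because $Ho$ is unbounded. By (M1), these rays are uniformly Morse and their image $\Lambda(H)$ is compact. This is (3).

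Finally, assume (3). Convolution with $\mu$ is a continuous affine map of the compact convex set of probability measures on $\Lambda(H)$. It has a fixed point, which gives (1).
\end{proof}

\subsection{Stationary measures imply stability}

In this subsection the action is undistorted. Fix a finite symmetric generating set of $H$, with word length $\|\cdot\|$, and let $L\ge1$ bound $|so|$ for all generators $s$. Put
\[
\Phi_q(r)=\max_{\|h\|\le r}W_q(o,ho).
\]
The next lemma is in the spirit of the characterization of Morse quasigeodesics by asymptotic cones in \cite{DMS}.

\begin{lemma}[Sublinear width is bounded]\label{lem:gap}
If $\Phi_q(r)=o(r)$ for every $q$, then the action is stable.
\end{lemma}

\begin{proof}
Given $h$, let $P\subset Ho$ be the image of a word geodesic from $1$ to $h$. Join consecutive points of $P$ by geodesics, each traversed in time $L$. The result is a $q_0$-path $\alpha$, with $q_0$ independent of $h$.

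Let $q\ge q_0$, and let $\beta$ be a $q$-path from $o$ to $ho$. Let $D=d(\beta(t),P)$ be the maximal distance from a point of $\beta$ to $P$. Restrict $\beta$ to the parameters within $T=6qD+3q$ of $t$, and let $x,y\in P$ be nearest points to the ends of this restriction. By Lemma \ref{lem:surgery}(2), $\beta(t)$ lies on a $9q$-path from $x$ to $y$.

We have $d(x,y)\le2T+2D$ and the action is undistorted. Hence $W_{9q}(x,y)\le r:=\Phi_{9q}(C(D+1))$, where $C$ does not depend on $h$ or $\beta$. So $\beta(t)$ is within $r$ of $[x,y]$, and $[x,y]\subset\Nb_{2r}(\alpha)$ by Lemma \ref{lem:reverse}. Therefore
\[
D\le3\,\Phi_{9q}\bigl(C(D+1)\bigr)+L .
\]
Since $\Phi_{9q}$ is sublinear, $D\le D_0$ for a constant $D_0$ independent of $h$ and $\beta$.

In particular, any geodesic $\sigma$ from $o$ to $ho$ lies in $\Nb_{D_0}(\alpha)$. For each $s$, connectedness gives a point of $\sigma$ within $D_0$ of both the part of $\alpha$ before $s$ and the part after $s$. Thus $d(\alpha(s),\sigma)\le D_0+2q_0D_0+q_0$. It follows that $W_q(o,ho)\le2D_0+2q_0D_0+q_0$, and Lemma \ref{lem:gauge} applies.
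\end{proof}

Consequently, if the action is undistorted but not stable, there are $q$, $c>0$ and $r_i\to\infty$ with
\begin{equation}\label{eq:bad}
\Phi_q(r_i)\ge c\,r_i .
\end{equation}

\begin{proposition}\label{prop:log}
Suppose that the action is undistorted, $\mu$ is generating with a finite moment, and $\kappa$ is sublogarithmic. If $\bk X$ carries a $\mu$-stationary measure, then the action is stable.
\end{proposition}

\begin{proof}
Each generator has positive mass for some convolution power of $\mu$. So there are $a,b>0$ such that, whenever $1\le\|h\|\le r$, we have $\mu^{*k}(h)\ge e^{-br}$ for some $k\le ar$. Let $M=\sum_g\mu(g)|go|^p<\infty$. By Markov's inequality, \eqref{eq:sample} holds with
\[
n=\lceil2e^{br}\rceil\qquad\text{and}\qquad R=\max\{1,(2nkM)^{1/p}\}.
\]
There is a constant $B$ with $nkR\le e^{Br}$ for all $r\ge1$. By Proposition \ref{prop:sample}, and after enlarging $C_q$ to cover $h=1$, we get $\Phi_q(r)\le C_q\kappa(e^{Br})$ for all $q$ and all $r\ge1$.

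Given $\varepsilon>0$, fix an integer $j\ge B/\varepsilon$. An element of length at most $r$ is a product of $j$ elements of length at most $r/j+1$. So \eqref{eq:polygon} gives
\[
\Phi_q(r)\le C\bigl(1+C_{q'}\,\kappa(e^Be^{Br/j})\bigr)\le C_{q,\varepsilon}\,\kappa(e^{\varepsilon r}).
\]
If the action were not stable, then \eqref{eq:bad} with $t_i=e^{r_i}$ would give $\kappa(t_i^{\,\varepsilon})\ge(c/C_{q,\varepsilon})\log t_i$ for every $\varepsilon>0$. This is impossible, because $\kappa$ is sublogarithmic.
\end{proof}

A compact invariant set carries stationary measures for all $\mu$ at once. We can then adapt $\mu$ to the action, and no condition on $\kappa$ is needed.

\begin{proposition}\label{prop:allkappa}
If the action is undistorted and $\bk X$ contains a nonempty compact invariant set, then the action is stable.
\end{proposition}

\begin{proof}
Suppose not. By \eqref{eq:bad}, there are $h_j\in H$ with $W_q(o,h_jo)\to\infty$ and $W_q(o,h_jo)\ge(c/L)R_j$, where $R_j=|h_jo|$. Then $R_j\to\infty$. Passing to a subsequence, assume that $L\le R_1<R_2<\cdots$ and $\kappa(R_j)\le16^{-j}R_j$.

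Let $\mu_0$ be uniform on the generators, and put $\mu=\frac67\mu_0+\sum_{j\ge1}8^{-j}\delta_{h_j}$. The compact set carries a $\mu$-stationary measure. Since $\mu\{g:|go|>R_j\}=8^{-j}/7$, condition \eqref{eq:sample} holds with $h=h_j$, $k=1$, $n=2\cdot8^j$ and $R=R_j$. Hence
\[
(c/L)R_j\le C_q\,\kappa(2\cdot8^jR_j)\le2C_q\,8^j\kappa(R_j)\le2C_q\,2^{-j}R_j,
\]
which is false for large $j$.
\end{proof}

\subsection{Cocompactness on pairs implies stability}

\begin{proposition}\label{prop:pairs}
Suppose the action is uniformly proper and $\Lambda=\Lambda(H)$ is nonempty. If the translates of a compact set $K$ of distinct pairs cover all distinct pairs in $\Lambda$, then the action is stable.
\end{proposition}

\begin{proof}
Write $\varphi(x)=d(x,Ho)$. This function is invariant and $1$-Lipschitz.

\emph{Step 1: a uniform gauge.} By (M2), both projections of $K$ lie in a stratum. By (M3) and invariance, the hull geodesics, if there are any, are uniformly Morse. Fix $\eta\in\Lambda$. The triangles $(o,\eta,\xi)$ show that the rays from $o$ to points $\xi\in\Lambda$ are uniformly Morse. By invariance, so are all rays from $Ho$ to $\Lambda$. The triangles $(go,ho,\eta)$ then show that the geodesics with endpoints in $Ho$ are uniformly Morse.

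It remains to prove that $Ho$ is quasiconvex. Let $Z$ be the union of the geodesics with endpoints in $Ho\cup\Lambda$. By (M1) and (M3), there is $\delta$ such that all triangles with vertices in $Z\cup\Lambda$ are $\delta$-slim.

\emph{Step 2: there is $D$ such that every hull geodesic meets $\Nb_D(Ho)$.} Otherwise there are pairs $(\xi_n,\eta_n)\in K$ joined by geodesics whose distance to $o$ tends to infinity. Passing to a subsequence, the pairs converge in $\partial_1X\times\partial_1X$ to some $(\xi,\eta)\in K$. We may also assume that rays from $o$ to $\xi_n$ and $\eta_n$ converge, and by (K4) the limits represent $\xi$ and $\eta$. By slimness, the limits lie within $\delta$ of each other. So $\xi=\eta$, a contradiction.

\emph{Step 3: deep rays.} Put $E=D+2\delta+2$. Call a ray from a point of $Z$ to a point of $\Lambda$ \emph{deep} if $\varphi\ge E$ along it. Two deep rays starting within distance $1$ of each other have the same endpoint. Indeed, otherwise a geodesic joining their endpoints would satisfy $\varphi\ge E-1-2\delta>D$. Since $X$ is proper, the set $P$ of endpoints of deep rays starting in $\Nb_E(o)$ is finite.

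\emph{Step 4: a cusp.} Suppose that $Ho$ is not quasiconvex. Then there are points $p_n$ on geodesics between orbit points with $\varphi(p_n)\to\infty$. After translating, $\varphi(p_n)=|p_n|$. By slimness, $p_n$ is within $\delta$ of some geodesic $[o,h_no]$, and so $[o,p_n]$ is within $2\delta$ of it. Passing to a subsequence, the $[o,h_no]$ converge to a ray $\gamma$ representing some $\xi\in\Lambda$. Since $\varphi(x)=|x|$ on $[o,p_n]$, we have
\begin{equation}\label{eq:cusp}
t-4\delta\le\varphi(\gamma(t))\le t\qquad\text{for all }t\ge0 .
\end{equation}

We first show that the stabilizer of $\xi$ is infinite. A ray from $h_no$ to $\xi$ is eventually within $\delta$ of $\gamma$, so $\varphi\to\infty$ along it. Let $x_n$ be its last point with $\varphi(x_n)=E$, and choose $g_n$ with $d(g_no,x_n)=E$. The subray from $x_n$ is deep, so $g_n^{-1}\xi\in P$.

Fix $t$. For large $n$, the point of $[o,h_no]$ at distance $t$ from $o$ is within $1$ of $\gamma(t)$. Choose a point $y$ beyond $x_n$ on the ray which is within $\delta$ of some $\gamma(T)$ with $T\ge t$. Then
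\[
|h_no|+T-\delta-2|x_n|\le d(h_no,y)\le(|h_no|-t)+1+(T-t)+\delta ,
\]
so $|x_n|\ge t-\delta-1$. Thus $|x_n|\to\infty$, and the $g_n$ take infinitely many values. As $P$ is finite, the stabilizer of $\xi$ is infinite.

On the other hand, if $g\xi=\xi$, then for all large $t$ the point $g\gamma(t)$ is within $\delta$ of some $\gamma(s)$. By \eqref{eq:cusp} we have $|s-t|\le5\delta$, so $d(g\gamma(t),\gamma(t))\le6\delta$. Hence all elements of any finite subset of the stabilizer move a common point by at most $6\delta$. This contradicts uniform properness.
\end{proof}

\subsection{The equivalences}

\begin{proof}[Proof of Theorem \ref{thm:action}]
Condition (2) implies (1) by Theorem \ref{thm:compact} and Proposition \ref{prop:sample}(2). Condition (3) implies (1) by Theorem \ref{thm:compact}. Conditions (4), (5) and (6) imply (1) by Propositions \ref{prop:allkappa}, \ref{prop:log} and \ref{prop:pairs}. Proposition \ref{prop:undistorted} allows undistortedness to be replaced by cocompactness on a nonempty hull.

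Conversely, suppose that the action is stable. By \cite{CD}, $H$ is hyperbolic, $\Lambda(H)$ is equivariantly homeomorphic to its Gromov boundary, and $H$ acts cocompactly on the weak hull. An infinite hyperbolic group has at least two boundary points and acts cocompactly on distinct pairs of them. So the hull is nonempty and (6) holds. The compact set $\Lambda(H)$ carries a $\mu$-stationary measure, and its points are uniformly conical because $Ho$ is quasiconvex. Together with (K3), this gives (2)--(5).
\end{proof}

\section{Sharpness}

In this section we prove Theorem \ref{thm:sharp}, which also gives the last sentence of Theorem \ref{thm:main}.

\subsection{Two unstable actions}

Let $T$ be the Cayley tree of $F=\langle a,c\rangle$, with $o=1$. We place $T$ inside two graphs. The first, $X_0$, is the Cayley graph of $\Z^2*\Z$ with generators $a,b,c$.

The second, $X_1$, depends on positive integers $r_1<r_2<\cdots$. Attach a vertical ray to every vertex of $T$. For each $g\in F$ and each $k$, add an arc of length $r_k$ joining the points at height $r_k$ above $g$ and $ga^{r_k}$. The graph $X_1$ is locally finite, and $F$ acts freely on it. Let $\pi\colon X_1\to T$ collapse the vertical rays and map each arc isometrically onto $[g,ga^{r_k}]$. The length of a path is the length of its projection plus the total variation of its height.

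In both graphs, $T$ is convex and every $c$-edge separates. In both graphs, any ray labelled $a^{\pm\infty}$ has arbitrarily large detours along three sides of a square, and these are $3$-paths. So the action of $F$ is proper and undistorted but not stable, and a Morse ray in $T$ has infinitely many $c$-edges.

Let $\gamma\subset T$ be a ray from $o$ with infinitely many $c$-edges. Let $n_\gamma(t)$ be the greatest length of a maximal $a$-segment of $\gamma$ which begins within distance $t$ of $o$, or $0$ if there is none. Put $\rho(s)=s$ for $X_0$, and $\rho(s)=\max(\{0\}\cup\{r_k:r_k\le s\})$ for $X_1$.

\begin{lemma}\label{lem:example}
If $\rho(q\,n_\gamma(t)+q)=O(\kappa(t))$ for every $q$, then $\gamma$ is $\kappa$-Morse.
\end{lemma}

\begin{proof}
Let $z\notin\gamma$ lie on a $q$-path with endpoints on $\gamma$. Delete the open $c$-edges of $\gamma$ from the graph. The component containing $z$ meets $\gamma$ in a maximal $a$-segment $[u,v]$, possibly a point, and $|u|\le|z|$. So $z$ lies on a subpath $\beta$ with endpoints in $[u,v]$. Its parameter length is at most $s=q\,n_\gamma(|z|)+q$. In $X_0$ this proves the lemma.

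In $X_1$, the path $\beta$ only meets arcs of height at most $\rho(s)$. An excursion above that height returns through its starting point, so it lasts for time at most $q$. Hence each point of $\beta$ is within $E=2\rho(s)+q$ of its projection. Let $y$ be the point of $\gamma$ nearest to $\pi(z)$ in $T$. Since $T$ is a tree, $\pi\beta$ passes through $y$ both before and after $\pi(z)$. So $\beta$ passes within $E$ of $y$ on both sides of $z$, and $d(z,y)\le E+2qE+q$.
\end{proof}

In particular the rays $c^{\pm\infty}$ are Morse, so the weak hull is nonempty. Points of $\Lambda(F)$ are represented by Morse rays in $T$. Each half of a hull geodesic must cross infinitely many $c$-edges of such a ray, so the geodesic lies in $T$ by convexity. Thus both actions are cocompact on the weak hull.

\begin{lemma}\label{lem:push}
Let $X$ be $X_0$ or $X_1$. If a $\mu$-stationary measure on $\partial T$ is carried by $\kappa$-Morse rays, then $\bk X$ carries a $\mu$-stationary measure.
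\end{lemma}

\begin{proof}
The $\kappa$-Morse rays in $\partial T$ form an invariant Borel set, by (K1) and the proof of Lemma \ref{lem:tight}. Each has infinitely many $c$-edges, because the square detours have linear size. It suffices to show that the equivariant map from this set to $\bk X$ is continuous.

Fix $\gamma$ and $r$, and suppose $\gamma'$ shares with $\gamma$ a $c$-edge lying beyond distance $r$ from $o$. Any continuous quasigeodesic ray from $o$ equivalent to $\gamma'$ crosses this edge. So it has an initial part with endpoints on $\gamma$ which reaches distance $r$. By (K2), the class of $\gamma'$ lies in $U(\gamma,r)$.
\end{proof}

\subsection{The logarithmic threshold}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(1)]
The uniform measure on $\partial T$ is stationary for the simple random walk. The probability that $\ell$ prescribed consecutive edges of a random ray are all $a$-edges is at most $3^{1-\ell}$. By the Borel--Cantelli lemma, almost every $\gamma$ satisfies $n_\gamma(t)=O(\log(t+2))$. If $\kappa(t)\ge\log(t+e)$, then Lemmas \ref{lem:example} and \ref{lem:push} apply to $X_0$.

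In general, let $(t_k)$ witness that $\kappa$ is not sublogarithmic. Passing to a subsequence, the integers $r_k=\lceil\log t_k\rceil$ are positive and strictly increasing. Use them to build $X_1$. Fix $q$ and a typical $\gamma$, and choose $C$ with $q\,n_\gamma(t)+q\le C\log(t+2)$ for all $t$. If $r_k\le q\,n_\gamma(t)+q$, then $t+2\ge t_k^{1/C}$. Hence
\[
\kappa(t+2)\ge\kappa(t_k^{1/C})\ge c'r_k
\]
for some $c'>0$ independent of $k$ and $t$. So $\rho(q\,n_\gamma(t)+q)=O(\kappa(t))$, and the same two lemmas apply.
\end{proof}

\subsection{The moment condition}

\begin{proof}[Proof of Theorem \ref{thm:sharp}(2)]
For $j\ge1$, choose an integer $L_j\ge1$ with $\kappa(L_j)\ge j$. Put $M_j=8^j(2L_j+1)$, and let $\mu_j$ be uniform on $\{c,c^2,\dots,c^{M_j}\}$. Let $\mu_0$ be uniform on $\{a^{\pm1},c^{\pm1}\}$, and set
\[
\mu=\sum_{j\ge0}2^{-j-1}\mu_j .
\]
We say that a step drawn from $\mu_j$ has \emph{type} $j$. The walk $(w_n)$ converges almost surely to an end of $T$, and the law of the limit is a nonatomic stationary measure \cite{CS,Kai}. Let $\gamma$ be the ray from $o$ to the limit. By Lemmas \ref{lem:example} and \ref{lem:push}, it suffices to prove that $n_\gamma(t)=O(\kappa(t))$ almost surely.

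The probability $\theta$ that the walk returns to $\langle a\rangle$ is the same from every starting point in $\langle a\rangle$. We have $\theta<1$, since otherwise the limit would be $a^{\pm\infty}$. Let $V_n$ be the number of visits to $w_n\langle a\rangle$ at times at least $n$. Then $\mathbb P(V_n>\ell)\le\theta^\ell$, so almost surely $V_n=O(\log n)$.

Next, $|w_n|$ is at least the absolute value of the exponent sum of $c$ in $w_n$. Suppose $4^j\le n<4^{j+1}$ with $j\ge1$. The probability that none of the first $n$ steps has type $j$ is at most $\exp(-2^{j-1})$. If one of them does, condition on all types and all other steps. The exponent sum then lies in $[-L_j,L_j]$ with probability at most $8^{-j}$. Since
\[
\sum_j4^{j+1}\bigl(\exp(-2^{j-1})+8^{-j}\bigr)<\infty ,
\]
almost surely $\kappa(|w_n|)\ge\log_4n-1$ for all large $n$. Therefore $V_n=O(\kappa(|w_n|))$ almost surely.

Finally, let $[u,v]$ be a nontrivial maximal $a$-segment of $\gamma$. The walk crosses each of its edges, and can only do so by a step $a^{\pm1}$ starting in $u\langle a\rangle$. The first such crossing starts at $u$, say at time $n$. Then $w_n=u$ and $d(u,v)\le V_n=O(\kappa(|u|))$, as required.
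\end{proof}

\end{document}
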